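\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand\bO{{\bf 0}}
\newcommand\ee{\varepsilon}
\newcommand\re{{\rm e}}
\newcommand\cG{\mathcal{G}}
\newcommand{\myStep}[2]{\par\medskip\noindent{\bf Step #1} --- #2\par\noindent}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the instability of boundary equilibria in Filippov systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a boundary equilibrium a Filippov system $f$ has a truncation $F$ with one linear piece and one constant piece. Simpson proved that $f$ is exponentially stable exactly when $F$ is, and conjectured that instability also passes from $F$ to $f$. We settle this conjecture in every dimension $n$. Suppose $f$ has $C^2$ pieces and $F$ is exponentially unstable. Then $f$ is unstable if $n \le 3$. It is unstable for any $n$ if the growth is carried by an invariant measure of the return map that satisfies a non-grazing condition. For every $n \ge 4$, however, we construct a piecewise-affine system that is asymptotically stable although its truncation has an exponentially growing orbit. In four dimensions such examples occur with codimension one. We also remove the transversality hypothesis from Simpson's theorem, and show that the theorem fails if the decay estimate is only required to be H\"older in the initial point.
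\end{abstract}

\section{Introduction}
\label{sec:intro}

A boundary equilibrium of a Filippov system is a point of a discontinuity surface at which one of the two adjacent vector fields vanishes. Such points appear when a parameter pushes an equilibrium onto the surface. Their stability matters because, if the point is asymptotically stable, a local attractor survives the collision \cite{DiNo08}.

For smooth systems Lyapunov's indirect method has two halves: exponential stability of the linearisation implies stability, and exponential instability implies instability. At a boundary equilibrium of a system $f$ the role of the linearisation is played by a truncated system $F$. Simpson \cite[Theorem 2.1]{Si21} established the first half. He showed that exponential stability is equivalent for $f$ and $F$, provided the non-vanishing field is transverse to the surface. He left the second half as \cite[Conjecture 9.1]{Si21}, reasoning that an orbit of $F$ that emanates from the equilibrium should have a counterpart in $f$. More recently he characterised stability for non-degenerate systems in three dimensions \cite{Si26}, where the relevant return map is multiplication by a number. In higher dimensions this map can apparently be chaotic \cite{Si21}.

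This paper supplies the second half of the method and finds where it ends. We construct the emanating orbit of $f$ in any dimension under a non-grazing condition, with no assumption of periodicity or hyperbolicity (Theorem \ref{th:measure}). In dimensions up to three no such condition is needed (Theorem \ref{th:low}). In all higher dimensions it cannot be dropped, and the conjecture is false even when both pieces of $f$ are affine (Theorem \ref{th:counter}). We also extend the first half (Theorem \ref{th:stab}).

In the counterexample the growth of $F$ comes from an orbit that is periodic up to scaling and grazes the discontinuity surface. This orbit sits at the corner of a tent-shaped return map. The term omitted from $F$ lowers the corner, so a solution of size $r$ is expelled from the growing regime within $O(\ln(1/r))$ returns. This is too soon for it to become large, and it never comes back.

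Several ingredients have precedents. The return map on the tangency surface is taken from \cite{Si21}. The non-degenerate cases of Theorem \ref{th:low} are in \cite{Si26}; we treat the remaining ones so that the threshold $n = 4$ is exact. Theorem \ref{th:measure} adapts the construction of unstable manifolds in smooth ergodic theory \cite{Ru79}. It is well known that grazing-sliding leads to piecewise-linear maps \cite{DiKo02,GlKo12}. For instability by first approximation in other settings see \cite{Fi00,GaTe17}.

The results are stated in \S\ref{sec:main}. Sections \ref{sec:compare} and \ref{sec:emanate} contain preparatory estimates, and the three positive theorems are proved in \S\ref{sec:proofs}. The counterexample is set up in \S\ref{sec:example} and verified in \S\ref{sec:counterProof}. No step relies on numerical simulation. Section \ref{sec:conc} describes what remains open.

\section{Preliminaries and main results}
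\label{sec:main}

We write $\bO$ for the origin, $e_1$ for the first coordinate vector, and $\|\cdot\|$ for the Euclidean norm. The letter $K$ denotes a positive constant whose value may change from line to line.

\subsection{Boundary equilibria}

Let $f^L$ and $f^R$ be $C^1$ near $\bO \in \mathbb{R}^n$, with $f^L(\bO) = \bO$. Put $A = Df^L(\bO)$ and $c = f^R(\bO)$. The system and its truncation are
\begin{equation}
\dot{x} = f(x) = \begin{cases} f^L(x), & x_1 < 0, \\ f^R(x), & x_1 > 0, \end{cases}
\qquad
\dot{x} = F(x) = \begin{cases} Ax, & x_1 < 0, \\ c, & x_1 > 0, \end{cases}
\label{eq:f}
\end{equation}
with solutions in the sense of Filippov \cite{Fi88}. Stability always refers to $\bO$, and {\em unstable} means not Lyapunov stable.

\begin{definition}
Let $\theta \in (0,1]$ and $\beta > 0$. A system {\em decays with order $\theta$ and rate $\beta$} if there exists $\alpha$ such that every solution $\phi$ starting sufficiently near $\bO$ satisfies
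\begin{equation}
\|\phi(t)\| \le \alpha \re^{-\beta t} \|\phi(0)\|^\theta, \qquad \text{for all } t \ge 0.
\label{eq:decay}
\end{equation}
\end{definition}

Decay with any order implies asymptotic stability. Decay with order $1$ is exponential stability.

\subsection{The growth exponent and the return map}
\label{sub:growth}

Let $\Sigma = \{x_1 = 0\}$ and $H = \{x_1 \le 0\}$, and suppose $c_1 < 0$. Near $\bO$ forward solutions are unique \cite[\S 10]{Fi88} and do not leave $H$. A solution starting at $x \notin H$ reaches $\Sigma$ in time $O(\|x\|)$, having moved a distance $O(\|x\|)$. So it suffices to study solutions in $H$.

Their velocity is almost everywhere $(f^L + u f^R)/(1+u)$, where $u = 0$ off $\Sigma$ and $u = \max(f^L_1,0)/|f^R_1|$ on $\Sigma$. A change of time along each solution gives the {\em rescaled system}
\begin{equation}
\dot{x} = f^L(x) + u f^R(x), \qquad x_1 \le 0, \quad u \ge 0, \quad u x_1 = 0.
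\label{eq:rescaled}
\end{equation}
Since $u = O(\|x\|)$, near $\bO$ the new time is at most the old time and at least half of it. Hence stability and the order of decay are unaffected. We call motion under $f^L$ {\em free flight}.

Let $\varphi_t$ and $\psi_t$ be the rescaled semi-flows of $f$ and $F$. For $F$, sliding obeys $\dot{x} = Cx$, where $C = (I - c e_1^{\sf T}/c_1)A$, and $\psi_t(sx) = s\psi_t(x)$ for $s \ge 0$. By submultiplicativity the {\em growth exponent}
\begin{equation}
\lambda = \lim_{t \to \infty} \frac{1}{t} \ln \max_{x \in H,\, \|x\| = 1} \|\psi_t(x)\|
\label{eq:lambda}
\end{equation}
exists and equals the infimum over $t > 0$. The system $F$ is exponentially stable if and only if $\lambda < 0$. We call it {\em exponentially unstable} if $\lambda > 0$.

The tangency surface of $F$ and its set of visible folds are
\[
E = \{ x \in \Sigma \mid (Ax)_1 = 0 \}, \qquad \Gamma = \{ x \in E \mid (A^2x)_1 < 0 \}.
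\]

\begin{definition}
A point $v \in \Gamma$, with orbit $x(t) = \psi_t(v)$, is {\em regular} if there are times $0 < t_1 < t_2$ such that $x_1 < 0$ on $(0,t_1)$, $x_1 = 0$ and $(Ax)_1 > 0$ on $[t_1,t_2)$, and $x(t_2) \in \Gamma$. We then write $R(v) = x(t_2)$. If $\|v\| = 1$ we put $G(v) = R(v)/\|R(v)\|$ and define the {\em margin}
\[
\varrho(v) = \min \left\{ \re^{-t_2},\ t_1,\ t_2 - t_1,\ \inf_{0<t<t_1} \frac{-x_1(t)}{t^2(t_1-t)},\ \inf_{t_1 \le t<t_2} \frac{(Ax(t))_1}{t_2-t} \right\}.
\]
\end{definition}

The regular points form an open cone in $E$, on which $R$ is smooth and homogeneous of degree one. The margin is continuous and lies in $(0,\frac12)$. It is small when the excursion is long, or close to a grazing or degenerate contact.

\subsection{Main results}

The first result extends \cite[Theorem 2.1]{Si21}, which is part (i) with $c_1 < 0$.

\begin{theorem}
\label{th:stab}
Consider \eqref{eq:f}.
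\begin{enumerate}
\item If $c \ne \bO$, then $f$ is exponentially stable if and only if $F$ is.
\item Suppose $f^L$ and $f^R$ are $C^2$ and $c_1 < 0$. There is a constant $L = L(A,c)$ such that if $f$ decays with order $\theta$ and rate $\beta$, then $\lambda \le -\beta + (1-\theta)L$. In particular, if $\beta > (1-\theta)L$ then $F$ and $f$ are exponentially stable.
\end{enumerate}
\end{theorem}

A planar system with $f^R = (x_2,-1)$ is offered in \cite{Si21} as an obstacle to (i). In that system the orbit of $(\ee,0)$ reaches $(0,-\sqrt{2\ee})$, so \eqref{eq:decay} cannot hold with $\theta = 1$.

The conjecture of \cite{Si21} says that $f$ is unstable whenever $F$ is. If $\lambda = 0$ this can fail for a classical reason. Take $f^L = (-x_1,\, x_3 - x_2^3,\, -x_2^3)$ and $f^R = -e_1$. Then $F$ has linearly growing orbits, while $|x_1|$ and $x_2^4 + 2x_3^2$ are non-increasing for $f$. The substance of the conjecture is the case $\lambda > 0$.

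\begin{theorem}
\label{th:measure}
Suppose $f^L$ and $f^R$ are $C^2$ and $c_1 < 0$. Suppose $G$ has an invariant Borel probability measure $\mu$ on the regular unit vectors with
\[
\int |\ln \varrho| \,d\mu < \infty, \qquad \int \ln \|R\| \,d\mu > 0.
\]
Then $f$ has a non-zero orbit that tends to $\bO$ backwards in time. In particular $f$ is unstable.
\end{theorem}

Such a measure exists if some orbit of $G$ stays in a compact set of regular points and has $\limsup_k \frac1k \ln\|R^k(v)\| > 0$: take a limit of its empirical measures. The theorem also allows orbits that come arbitrarily close to grazing.

\begin{theorem}
\label{th:low}
Suppose $f^L$ and $f^R$ are $C^2$, $c_1 < 0$, and $n \le 3$. If $\lambda > 0$ then $f$ is unstable.
\end{theorem}

Thus if $n \le 3$ and $\lambda \ne 0$, then Lyapunov, asymptotic and exponential stability, for $f$ or for $F$, are all equivalent. Remark \ref{re:C1} shows that $C^2$ cannot be replaced by $C^1$. Our principal result is that the bound on $n$ is optimal.

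\begin{theorem}
\label{th:counter}
Let $n \ge 4$ and $m \ge 1$ be integers, and let $\theta \in (0,1)$. There exist $A$ and $c$, with $c_1 < 0$, such that the system \eqref{eq:f} with
\begin{equation}
f^L(x) = Ax, \qquad f^R(x) = c - x_3^m e_1,
\label{eq:counter}
\end{equation}
has the following properties.
\begin{enumerate}
\item $F$ is exponentially unstable. Indeed $\psi_T(v) = \Lambda v$ for some $v \ne \bO$, $T > 0$ and $\Lambda > 1$.
\item $f$ is asymptotically stable. Indeed it decays with order $\theta$ and some positive rate.
\end{enumerate}
If $n = 4$ and $m = 1$ there is, moreover, a smooth hypersurface through $(A,c)$ in $\mathbb{R}^{4\times4} \times \mathbb{R}^4$ such that (i) and (ii) hold for every system \eqref{eq:f} whose truncation lies on the hypersurface and whose pieces are sufficiently $C^4$-close to \eqref{eq:counter} on the unit ball.
\end{theorem}

So the equivalence in Theorem \ref{th:stab}(i) is false if exponential stability is replaced by decay with any fixed order $\theta < 1$.

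\section{A comparison of the two semi-flows}
\label{sec:compare}

When $c_1 < 0$, a linear change of coordinates preserving $H$ makes $c = -e_1$. We use these coordinates here and in the proofs of Theorems \ref{th:stab}(ii) and \ref{th:low}. The rescaled form of $F$ is then a projected dynamical system, and the next lemma is the usual monotonicity estimate for such systems \cite{NaZh96}.

\begin{lemma}
\label{le:compare}
Suppose $y(t) \in H$ satisfies $\dot{y} = Ay + \tilde{u}c + d(t)$, with $\tilde{u} \ge 0$ and $\tilde{u}y_1 = 0$. Then for all $x \in H$,
\[
\|y(t) - \psi_t(x)\| \le \re^{\|A\|t}\|y(0) - x\| + \int_0^t \re^{\|A\|(t-s)} \|d(s)\| \,ds.
\]
\end{lemma}

\begin{proof}
Let $z = \psi_t(x)$, so that $\dot{z} = Az + uc$. Then $\langle y - z, (\tilde{u} - u)c \rangle = \tilde{u}z_1 + uy_1 \le 0$. Hence $\frac{d}{dt}\|y-z\| \le \|A\|\|y-z\| + \|d\|$ almost everywhere.
\end{proof}

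If the pieces of $f$ are $C^2$, then $y = \varphi_t(x)$ satisfies the lemma with $d = O(\|y\|^2)$. Put $a_0 = \|A\| + 1$. Comparing $y$ first with $\bO$ and then with $\psi_t(x)$ gives
\begin{equation}
\|\varphi_t(x)\| \le \re^{a_0t}\|x\|, \qquad \|\varphi_t(x) - \psi_t(x)\| \le K\re^{2a_0t}\|x\|^2,
\label{eq:close}
\end{equation}
whenever $\re^{a_0t}\|x\|$ is sufficiently small.

\begin{lemma}
\label{le:orbit}
We have $|\lambda| \le \|A\|$. If $\lambda > 0$, then $\limsup_{t\to\infty} \frac1t \ln\|\psi_t(x)\| > 0$ for some $x \in H$.
\end{lemma}

\begin{proof}
The first claim follows from $\frac{d}{dt}\|x\|^2 = 2\langle x, Ax\rangle$. If the second fails, each unit vector $x \in H$ has a time $t \ge 1$ with $\|\psi_t(x)\| < \re^{\lambda t/2}$. By continuity and compactness these times can be taken bounded. Concatenating such segments gives $\|\psi_t(x)\| \le K\re^{\lambda t/2}\|x\|$ for all $x$ and $t$, contrary to \eqref{eq:lambda}.
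\end{proof}

\section{Tools for constructing emanating orbits}
\label{sec:emanate}

In this section $f^L$ and $f^R$ are $C^2$ and $c_1 < 0$. The rescaled sliding field of $f$ is $f^L - (f^L_1/f^R_1)f^R = Cx + O(\|x\|^2)$. We begin with orbits that never switch.

\begin{lemma}
\label{le:eig}
Let $\gamma > 0$. Suppose the generalised $\gamma$-eigenspace of $A$ is not contained in $\Sigma$, or that of $C|_\Sigma$ is not contained in $E$. Then $f$ is unstable.
\end{lemma}

\begin{proof}
In the first case take $v \notin \Sigma$ in the eigenspace. Then $(\re^{At}v)_1$ is $\re^{\gamma t}$ times a non-zero polynomial. Choose the sign of $v$ so that this is negative as $t \to -\infty$. Take $a \in (\gamma,2\gamma)$ that is not the real part of an eigenvalue. Splitting the spectrum at $a$ gives a Green's function with $\|\cG(t)\| \le K\re^{at}$ for all $t \in \mathbb{R}$. For $t_0$ sufficiently negative,
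\[
y \mapsto \int_{-\infty}^{t_0} \cG(t-s)\,(f^L - A)\big(\re^{As}v + y(s)\big) \,ds
\]
is a contraction on the continuous functions with $\|y(t)\| \le \re^{at}$ for $t \le t_0$. So $\dot{x} = f^L(x)$ has a solution $\re^{At}v + O(\re^{at})$. For sufficiently negative $t$ it lies in $x_1 < 0$, so it is an orbit of $f$.

In the second case apply the same argument to the sliding field, with $(A\re^{Ct}v)_1$ positive as $t \to -\infty$. Along the resulting solution $f^L_1 = (A\re^{Ct}v)_1 + O(\re^{at}) > 0$, so it is a sliding orbit of $f$.
\end{proof}

Now suppose a regular point exists. Then $(Ax)_1$ does not vanish identically on $\Sigma$. So the tangency set $\{x \in \Sigma \mid f^L_1(x) = 0\}$ is locally a graph $z + O(\|z\|^2)$ over $z \in E$. Let $\tilde{R}$ be the return map of $f$ to this set, written in the coordinate $z$.

\begin{lemma}
\label{le:return}
There exists $N$, depending only on $f$, with the following property. Let $v$ be a regular unit vector with margin $\varrho$, let $0 < r \le \varrho^N$, and let $y \in E$ with $\|y\| \le r\varrho^N$. Then $\|DR(v)\| \le \varrho^{-N}$, the map $\tilde{R}$ is defined and continuous at $rv + y$, and
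\begin{equation}
\big\|\tilde{R}(rv+y) - rR(v) - DR(v)y\big\| \le \varrho^{-N}\left(r^2 + \|y\|^2/r\right).
\label{eq:return}
\end{equation}
The corresponding orbit segment has norm at most $r\varrho^{-N}$.
\end{lemma}

\begin{proof}
Call a quantity {\em moderate} if it is bounded by a power of $1/\varrho$ whose exponent depends only on $f$. Since $t_2 \le \ln(1/\varrho)$, the matrices $\re^{At}$ and $\re^{Ct}$ are moderate for $|t| \le t_2 + 1$. Divide the state by $r$. On a ball of moderate radius the free and sliding fields of $f$ then differ in $C^1$ from $Ax$ and $Cx$ by a moderate multiple of $r$.

Put $\ee = r + \|y\|/r$. By Gr\"onwall's inequality the free flight of $f$ differs from $x(t) = \re^{At}v$, together with two time derivatives, by a moderate multiple of $\ee$. Both flights start with $x_1 = \dot{x}_1 = 0$. The definition of $\varrho$ gives $\ddot{x}_1(0) \le -2\varrho^2$ and $\dot{x}_1(t_1) \ge \varrho^3$. For a fixed large $j$ these bounds persist, up to a factor $2$, within $\varrho^j$ of $0$ and $t_1$ respectively. Between these two intervals $x_1 \le -\varrho^{3j+1}$. So, for large $N$, the flight of $f$ stays in $x_1 < 0$ until it meets $\Sigma$ transversally, at a time and point within a moderate multiple of $\ee$ of $t_1$ and $x(t_1)$.

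On the sliding segment of the orbit of $v$ we have $(Ax)_1 \ge \varrho(t_2-t)$, and $\frac{d}{dt}(Ax)_1 \le -\varrho$ at $t_2$. The same reasoning shows that the orbit of $f$ slides until it meets its tangency set transversally.

These statements also hold for the orbit of $v + y/r$ under $F$. Comparing with that orbit shows that $\|r^{-1}\tilde{R}(rv+y) - R(v+y/r)\|$ is at most a moderate multiple of $r$. Finally $R(z) = \re^{C(t_2-t_1)}\re^{At_1}z$, where $t_1$ and $t_2$ depend on $z$. In implicit differentiation the only denominators are the two transversal speeds just bounded. So $DR$ and $D^2R$ are moderate within $\varrho^N$ of $v$, and Taylor's theorem gives \eqref{eq:return}.
\end{proof}

Lastly we quote a consequence of the multiplicative ergodic theorem. In this form, which allows singular matrices, it is due to Dragi\v{c}evi\'c and Froyland \cite{DrFr18}.

\begin{theorem}
\label{th:met}
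Let $M$ be a measurable matrix-valued function over a homeomorphism of a compact metric space with an ergodic invariant probability measure, and suppose $\ln^+\|M\|$ is integrable. Let $a \in \mathbb{R}$ differ from the finitely many Lyapunov exponents, and let $\ee > 0$. For almost every orbit, with values $M_k$, there are projections $\Pi_k$ such that $\Pi_{k+1}M_k = M_k\Pi_k$, the maps $M_k : \ker\Pi_k \to \ker\Pi_{k+1}$ are invertible, and
\[
\cG(k,j) = \begin{cases} M_{k-1}\cdots M_j\Pi_j, & k \ge j, \\ -\big(M_{j-1}\cdots M_k|_{\ker\Pi_k}\big)^{-1}(I - \Pi_j), & k < j, \end{cases}
\]
satisfies $\|\cG(k,j)\| \le K\re^{a(k-j)+\ee|j|}$, with $K$ depending on the orbit.
\end{theorem}

\section{Proofs of Theorems \ref{th:stab}--\ref{th:low}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:stab}]
(i) The case $c_1 < 0$ is \cite[Theorem 2.1]{Si21}. If $c_1 > 0$, both systems have a solution that leaves $\bO$ into $x_1 > 0$. Suppose $c_1 = 0$. Then $F$ has the unbounded solutions $\ee e_1 + ct$. If $f$ were exponentially stable, its solution from $\ee e_1$ would have norm at most $\alpha\ee$, so $|f^R_1| \le K\ee$ along it. It would therefore stay in $x_1 > 0$ for a time $1/K$, moving with velocity $c + O(\ee)$. This is impossible for small $\ee$.

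(ii) For large $t$ choose $x \in H$ with $\|x\| = \re^{-3a_0t}$ and $\|\psi_t(x)\| \ge \re^{\lambda t}\|x\|$. The error in \eqref{eq:close} is at most $K\re^{-a_0t}\|x\|$, and $\lambda > -a_0$. Since \eqref{eq:decay} remains true in rescaled time,
\[
\tfrac12\re^{\lambda t}\|x\| \le \|\varphi_t(x)\| \le \alpha\re^{-\beta t}\|x\|^\theta.
\]
Letting $t \to \infty$ gives the inequality with $L = 3a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:measure}]~
\myStep{1}{Select a backward orbit of $F$.}
Both $\big|\ln\|R\|\big|$ and $\ln^+\|DR\|$ are at most $K|\ln\varrho|$, so they are integrable. By ergodic decomposition we may assume $\mu$ is ergodic, with $\chi = \int\ln\|R\|\,d\mu > 0$. Its natural extension is an ergodic measure for the shift on two-sided sequences of unit vectors of $E$. Choose $a \in (\chi,2\chi)$ that is not a Lyapunov exponent of $DR$, and put $\ee = \frac13\min(a-\chi,\,2\chi-a)$.

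Scale a typical sequence to obtain regular points $v_k$, $k \le 0$, with $v_{k+1} = R(v_k)$ and $\|v_0\| = 1$. Let $\varrho_k = \varrho(v_k/\|v_k\|)$. By Birkhoff's theorem,
\begin{equation}
\|v_k\| = \re^{\chi k + o(|k|)}, \qquad \varrho_k = \re^{o(|k|)}, \qquad \text{as } k \to -\infty.
\label{eq:birkhoff}
\end{equation}
Since $DR$ is homogeneous of degree zero, Theorem \ref{th:met} applies to $M_k = DR(v_k)$.

\myStep{2}{Correct it to an orbit of $f$.}
For $s > 0$ let $Y$ be the set of sequences $(y_k)_{k \le 0}$ in $E$ with $\|y_k\| \le s^{3/2}\re^{ak}$. This set is convex, and compact in the product topology. By \eqref{eq:birkhoff}, for small $s$ Lemma \ref{le:return} applies at $sv_k + y_k$, with $r = s\|v_k\|$, for all $k \le 0$ and $y \in Y$. For $k < 0$ put
\[
h_k(y) = \tilde{R}(sv_k + y_k) - sv_{k+1} - M_ky_k.
\]
Both $2\chi$ and $2a - \chi$ are at least $a + 3\ee$, so
\[
\|h_k(y)\| \le s^2\varrho_k^{-N}\left(\|v_k\|^2 + \re^{2ak}/\|v_k\|\right) \le Ks^2\re^{(a+2\ee)k}.
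\]
Define $\Phi(y)_k = \sum_{j \le 0}\cG(k,j)h_{j-1}(y)$. The series converges uniformly in $y$, so $\Phi$ is continuous. Also $\|\Phi(y)_k\| \le Ks^2\re^{ak}\sum_{j\le0}\re^{\ee j}$, so $\Phi(Y) \subset Y$ for small $s$.

By the Schauder--Tychonoff theorem $\Phi$ has a fixed point. It satisfies $y_{k+1} = M_ky_k + h_k(y)$, which says that the non-zero points $sv_k + y_k$ form an orbit of $\tilde{R}$. The segments joining them have norm at most $s\|v_k\|\varrho_k^{-N}$, and this tends to $0$ as $k \to -\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
Since $n \le 3$, the largest $A$-invariant subspace of $\Sigma$ is
\[
V = \{ x \mid x_1 = (Ax)_1 = (A^2x)_1 = 0 \}.
\]
Let $x'$ be the orthogonal projection of $x$ onto $V^\perp$, a space that contains $c = -e_1$. Under $\psi_t$ the component $x'$ obeys a closed system of the same type. Let $\lambda'$ be its growth exponent.

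\myStep{1}{The case $\lambda' \le 0$.}
Split $V = V_+ \oplus V_-$ according to the eigenvalues of $A|_V$ with positive and non-positive real part. Write $x = x' + x_+ + x_-$ and $[x] = \|x'\| + \|x_-\|$. We have $\dot{x}_\pm = Ax_\pm + B_\pm x'$ for some linear maps $B_\pm$. Hence $[\psi_t(x)] \le K_\ee\re^{\ee t}[x]$ for every $\ee > 0$. As $\lambda > 0$, it follows that $V_+ \ne \{\bO\}$. Taking $\ee$ small and then $T$ large, we find $\Lambda \ge 1$ and $K_0 > 0$ with
\[
[\psi_T(x)] \le \Lambda[x], \qquad \|\psi_T(x)_+\| \ge 4\Lambda\|x_+\| - K_0[x].
\]
Consider the cone $K_0[x] \le \Lambda\|x_+\|$ in $H$. By \eqref{eq:close}, $\varphi_T$ maps all sufficiently small points of this cone into the cone, and multiplies $\|x_+\|$ by at least $2\Lambda$. Thus $f$ is unstable.

\myStep{2}{The case $\lambda' > 0$: orbits that stop switching.}
By Lemma \ref{le:orbit} there is an orbit $x(t)$ of $F$ with $\limsup\frac1t\ln\|x'(t)\| > 0$. Suppose $x_1(t) < 0$ for all large $t$. Then $x_1(t)$ is an exponential polynomial, and $\|x'\| \le K(|x_1| + |\dot{x}_1| + |\ddot{x}_1|)$. So the largest real part $\gamma$ of its exponents is positive. Moreover $\gamma$ is itself an exponent. Otherwise, dividing by the dominant factor $t^j\re^{\gamma t}$ would leave $o(1)$ plus a non-zero trigonometric sum of mean zero, and $x_1$ would keep changing sign. Thus Lemma \ref{le:eig} applies.

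Suppose instead $x(t) \in \Sigma$ for all large $t$. If $x \in \Sigma$ and $(AC^jx)_1 = 0$ for all $j \ge 0$, then inductively $C^jx = A^jx$, so $x \in V$. Hence $\|x'\|$ is bounded in terms of the non-negative function $(Ax(t))_1$ and finitely many of its derivatives. The same argument shows that Lemma \ref{le:eig} applies.

\myStep{3}{The case $\lambda' > 0$: orbits that keep switching.}
Otherwise the orbit leaves $\Sigma$ at arbitrarily large times. Any point of $\Sigma$ reached at a positive time has $(Ax)_1 \ge 0$, because $\dot{x}_1 \le (Ax)_1$. So such a departure point $v$ has $(Av)_1 = 0$ and $(A^2v)_1 \le 0$. As $v \notin V$, we have $v \in \Gamma$. The matrix $[(A^{i+j}v)_1]_{i,j=0}^2$ is then invertible. Therefore $n = 3$, $V = \{\bO\}$, $\Gamma$ is the ray through $v$, and $v, Av, A^2v$ is a basis.

Let $t_1$ be the time taken to return from $v$ to $\Sigma$. If the return is tangential, the return point lies in $\Gamma$. So $\re^{At_1}v = \Lambda v$, where $\Lambda > 1$ because the orbit is unbounded. Then $\re^{At_1} = \Lambda I$, so $A$ has a positive real eigenvalue. Its eigenvector is not in $\Sigma$, because $V = \{\bO\}$, and Lemma \ref{le:eig} applies.

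If the return is transversal, the orbit slides until $(Ax)_1$ first vanishes. There $(A^2x)_1 = \frac{d}{dt}(Ax)_1 \le 0$, so that point lies in $\Gamma$. Thus $v$ is regular and $R(v) = \Lambda v$ with $\Lambda > 1$. Theorem \ref{th:measure} applies with a point mass.
\end{proof}

\begin{remark}
\label{re:C1}
With $C^1$ pieces Theorem \ref{th:low} fails already for $n = 2$, by the classical device of turning a degenerate node into a focus. Let $\ee(x) = 1/\ln(1/\|x\|)$ and
\[
f^L(x) = (x_1 + x_2,\, x_2) + \ee(x)(x_2,\, -x_1), \qquad f^R(x) = (-1,-2).
\]
The truncation has the solution $(-\re^t,0)$. In polar coordinates $(r,\vartheta)$, free flights of $f$ satisfy $\frac12 \le \dot{r}/r \le \frac32$ and $\dot{\vartheta} = -\sin^2\vartheta - \ee$. A flight starting at radius $r_0$ therefore reaches the positive $x_2$-axis within time $\pi\sqrt{\ln(1/r_0)}$, at radius $r_0^{1-o(1)}$. It then slides forever, with $\dot{x}_2 \le -x_2$ in rescaled time. So $f$ is asymptotically stable.
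\end{remark}

\section{A four-dimensional system with a grazing orbit}
\label{sec:example}

Use variables $(p,q,g,h)$ and the switching function $x_1 = q + g - p$. With $\gamma = \ln 2$ and $\omega = 2\pi$, let
\begin{equation}
f^L = \begin{bmatrix} -\delta^2p \\ -\gamma q \\ \omega h \\ -\omega g \end{bmatrix} - \sigma\begin{bmatrix} p \\ q \\ g \\ h \end{bmatrix},
\qquad
f^R = \begin{bmatrix} 1 \\ b - g^m \\ 0 \\ \kappa \end{bmatrix}.
\label{eq:example}
\end{equation}
The parameters $\delta,\kappa,\sigma > 0$ are small and $b$ is near $\frac79$. In the coordinates $(x_1,p,g,h)$ this has the form \eqref{eq:counter}, with $c_1 = b - 1 < 0$. From now on we work with the rescaled system \eqref{eq:rescaled}.

The constraint is $p - q \ge g$, where $g$ oscillates with period close to one. Contacts will occur near the peaks of $g$. Each one feeds the oscillator through $\kappa$, while $\sigma$ damps it.

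\subsection{Reduction to a one-dimensional map}

Put
\[
g = r\cos\omega\vartheta, \quad h = -r\sin\omega\vartheta, \quad p = r(1+\delta^2P), \quad q = r\delta^2Q, \quad \xi = r^m,
\]
and
\[
X = \frac{x_1}{r\delta^2} = Q - P - \frac{1 - \cos\omega\vartheta}{\delta^2}.
\]
In free flight
\begin{equation}
\dot{\vartheta} = 1, \qquad \dot{P} = -1 - \delta^2P, \qquad \dot{Q} = -\gamma Q, \qquad \dot{r} = -\sigma r.
\label{eq:free}
\end{equation}
We use these variables only when $|P|,|Q| \le 1000$. Then $r$ is comparable to $\|x\|$, and $X < 0$ outside the {\em windows} $\vartheta = k + \delta\tau$, where $k \in \mathbb{Z}$ and $|\tau| < 20$.

In a window write $u = r\delta\nu$, and let a prime denote $\delta\frac{d}{dt}$. Then
\begin{equation}
\begin{split}
\tau' &= 1 - \kappa\delta\nu\,\omega^{-1}\cos\omega\delta\tau, \\
P' &= -\delta(1+\delta^2P) + \nu\left[1 + \kappa(1+\delta^2P)\sin\omega\delta\tau\right], \\
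Q' &= -\delta\gamma Q + \nu\left[b - \xi\cos^m\omega\delta\tau + \kappa\delta^2Q\sin\omega\delta\tau\right], \\
(\ln r)' &= -\delta\sigma - \kappa\delta^2\nu\sin\omega\delta\tau, \qquad \xi' = m\xi(\ln r)'.
\end{split}
\label{eq:window}
\end{equation}
Here $\nu = 0$ in free flight, while in sliding $\nu$ takes the value $\nu^S$ that makes $X' = 0$. We treat $\xi$ as an independent variable, so that $\xi = 0$ describes $F$.

Let $\zeta = (\delta,\kappa,\sigma,b-\frac79,\xi)$. Below, $o(1)$ denotes a quantity that tends to zero uniformly as $\zeta \to 0$. The function $X$ and both vector fields extend smoothly to $\zeta = 0$, where
\begin{equation}
X = Q - P - \tfrac12\omega^2\tau^2, \qquad \tau' = 1, \quad P' = \nu, \quad Q' = \tfrac79\nu, \qquad \nu^S = -\tfrac92\omega^2\tau.
\label{eq:limit}
\end{equation}
So, for small $\zeta$, in each window $X$ is strictly concave along free flights and $\nu^S$ is strictly decreasing along sliding orbits. An orbit therefore makes at most one contact per window. It lands, slides (for zero time if it grazes), and {\em departs} at a point where $X = \nu^S = 0$.

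We label a departure by $w = P$. By the implicit function theorem its coordinates $Q = w + o(1)$ and $\tau = o(1)$ are smooth functions of $w$ and $\delta$. They involve no other parameter, since $\nu^S = 0$ means that $X$ is stationary under \eqref{eq:free}.

For $k \ge 1$ define
\[
D_k(w) = k - (1-2^{-k})w, \qquad U_k(w) = \tfrac92D_k(w), \qquad T_k(w) = w - k + U_k(w).
\]
The zeros $a_k = k/(1-2^{-k})$ of $D_k$ increase with $k$. Let $I_1 = (-\infty,a_1]$, and $I_k = [a_{k-1},a_k]$ for $k \ge 2$.

\begin{lemma}
\label{le:map}
For small $\zeta$, a departure $w \in [-200,400]$ is followed by a next departure $w^+$. If this is $k$ windows later, then $k$ is bounded and
\begin{gather*}
{\rm dist}(w,I_k) = o(1), \qquad w^+ = T_k(w) + o(1), \qquad \Delta t = k + o(1), \\
\Delta\ln r = -\sigma\Delta t + \tfrac49\kappa\delta^3\left(|U_k(w)|^{3/2} + o(1)\right).
\end{gather*}
\end{lemma}

\begin{proof}
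By \eqref{eq:free}, the free flight reaches the $j$th window with $P = w - j + o(1)$ and $Q = 2^{-j}w + o(1)$. Its maximum of $X$ there is $D_j(w) + o(1)$. Contact occurs in the first window where this is non-negative, which gives the claims about $k$ and $\Delta t$.

By strict concavity the landing point depends continuously on the data, up to and including grazing. So we may compute the contact from \eqref{eq:limit}, with an error $o(1)$. If $D = Q - P \ge 0$ on entry, sliding lasts from $\tau = -\sqrt{2D}/\omega$ to $\tau = 0$. It increases $P$ by $\int\nu^S d\tau = \frac92D$, which gives $w^+$. By \eqref{eq:window}, the limit of $(\Delta\ln r + \sigma\Delta t)/(\kappa\delta^3)$ is
\[
-\int\nu^S\omega\tau \,d\tau = \tfrac32(2D)^{3/2} = \tfrac49\left(\tfrac92D\right)^{3/2}. \qedhere
\]
\end{proof}

The first four zeros are $a_k = 2, \frac83, \frac{24}{7}, \frac{64}{15}$, and the first four branches are
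\begin{equation}
T_1 = \tfrac72 - \tfrac54w, \quad T_2 = 7 - \tfrac{19}{8}w, \quad T_3 = \tfrac{21}{2} - \tfrac{47}{16}w, \quad T_4 = 14 - \tfrac{103}{32}w.
\label{eq:branches}
\end{equation}

\begin{lemma}
\label{le:interval}
Consider the map given by $T_k$ on $I_k$, with both values allowed at common endpoints. It sends $[-200,400]$ into $(0,254)$, and its sixth iterate takes values in $[\frac23,\frac83]$.
\end{lemma}

\begin{proof}
Each $T_k$ is decreasing, with $T_k(a_k) = 2^{-k}a_k > 0$. For $k \ge 2$ we have $T_k(a_{k-1}) = T_1(2^{1-k}a_{k-1}) < \frac72$. Together with \eqref{eq:branches} this gives the first claim, and shows that each of the following sets is mapped into the next:
\[
\mathbb{R}, \quad (0,\infty), \quad (0,\tfrac72], \quad [\tfrac37,\tfrac72], \quad [\tfrac37,3], \quad [\tfrac23,3], \quad [\tfrac23,\tfrac83]. \qedhere
\]
\end{proof}

\subsection{The corner}

At $\zeta = 0$ the orbit of $w = \frac83$ misses $\Sigma$ in the first window, grazes in the second with $w = \frac23$, and returns to $\frac83$ in the third. The three-window map is $T_1\circ T_2$ to the left of $\frac83$, with slope $\frac{95}{32}$. To the right it is $T_3$, with slope $-\frac{47}{16}$. We now show that this corner persists.

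\begin{lemma}
\label{le:corner}
There exist $\eta \in (0,\frac{1}{100})$ and smooth functions $w^*(\delta)$ and $b^*(\delta,\kappa)$, equal to $\frac83$ and $\frac79$ at zero, such that the following holds for $b = b^*$, small $\zeta$, and $\xi \ge 0$. Each departure
\[
w \in J_1 = \left[\tfrac83 - 2\eta,\ \tfrac83 + 2\eta\right]
\]
is followed by a departure $S(w,\xi)$ three windows later, and
\begin{equation}
S(w^*,0) = w^*, \qquad S(w,\xi) \le w^* - 2|w - w^*| - \xi.
\label{eq:corner}
\end{equation}
\end{lemma}

\begin{proof}
For now leave $b$ free. Since $D_1(\frac83) < 0$, there is no contact in the first window. By \eqref{eq:free}, the state of a free flight at phase $\tau$ of a given later window is smooth in $(w,\tau,\zeta)$, including at $\delta = 0$.

\myStep{1}{Locate the grazing orbit.}
For $\ell$ near $0$, let $W(\ell)$ be the departure whose free flight, continued through $\Sigma$ if necessary, has $X = 0$ at $\tau = \ell$ in the second window. Let $Z(\ell)$ be the state $(\tau,P,Q,\xi)$ at that moment. The function $W$ is smooth and involves no parameter but $\delta$. At $\delta = 0$ it equals $\frac83 - \frac23\omega^2\ell^2$. So it has a non-degenerate maximum $w^* = W(\ell^*)$.

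The flight from $w^*$ grazes at $Z(\ell^*)$. Flights from $w > w^*$ miss $\Sigma$ in this window. A flight from $w < w^*$ lands at $Z(\ell)$, where $\ell < \ell^*$ and $W(\ell) = w$.

\myStep{2}{The left branch.}
From $Z(\ell)$ follow the sliding field to $\nu^S = 0$, backwards if $\ell > \ell^*$. Then follow the orbit to its departure in the third window, and call that departure $\hat{S}(\ell)$. All these intersections are transversal, because $\nu^S$ has negative derivative along sliding orbits and $D_1(\frac23) > 0$. So $\hat{S}$ is smooth in $(\ell,\zeta)$. At $\zeta = 0$ it equals $T_1\circ T_2\circ W$. As $\frac{95}{32} > 2$, the function $\hat{S} - 2W$ is concave for small $\zeta$.

Since $\frac{dW}{d\ell}(\ell^*) = 0$, the curve $Z$ is tangent to the free vector field at $\ell^*$. There $\nu^S = 0$, so the free and sliding fields agree. The departure point is constant along sliding orbits, hence $\frac{d\hat{S}}{d\ell}(\ell^*) = 0$. Thus $\hat{S} - 2W$ is maximal at $\ell^*$. For $w \le w^*$ this says
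\begin{equation}
S(w,\xi) \le S(w^*,\xi) - 2|w - w^*|.
\label{eq:tent}
\end{equation}

\myStep{3}{The right branch and the choice of $b$.}
For $w \ge w^*$ the orbit follows the free flight until it lands transversally in the third window. So here $S$ is the restriction of a smooth function of $(w,\zeta)$. When $\delta = 0$, \eqref{eq:window} shows that this function is
\[
w - 3 + \frac{D_3(w)}{1 - b + \xi}.
\]
At $w = \frac83$ and $\zeta = 0$, its derivatives with respect to $w$, $b$ and $\xi$ are $-\frac{47}{16}$, $\frac{27}{2}$ and $-\frac{27}{2}$. The first gives \eqref{eq:tent} for $w \ge w^*$. The second lets us solve $S(w^*,0) = w^*$ for $b = b^*(\delta,\kappa)$; this equation does not involve $\sigma$. The third gives $S(w^*,\xi) \le w^* - \xi$.
\end{proof}

\subsection{All other directions}

So far $P$ and $Q$ have been bounded. The next lemma accounts for every other initial point. Let $\mathcal{C}$ be the cone in $H$ where $g < 0$, $|P| < 11$ and $|Q| < 11$.

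\begin{lemma}
\label{le:absorb}
Fix $\delta \in (0,\frac12]$ and $b_0 \in [\frac34,\frac45]$. There exists $T_0$ such that, if $\kappa$, $\sigma$ and $|b - b_0|$ are small, every sufficiently small $x \in H\setminus\{\bO\}$ has a time $t \in [1,T_0]$ with $\varphi_t(x) \in \mathcal{C}$ or $\|\varphi_t(x)\| < \frac12\|x\|$.
\end{lemma}

\begin{proof}
First consider $F$ with $\kappa = \sigma = 0$ and $b = b_0$. Then $r \ge 0$ is constant, and
\[
\dot{p} = -\delta^2p + u, \qquad \dot{q} = -\gamma q + bu, \qquad p \ge q + g.
\]
All limits in this proof are as $t \to \infty$. Since $u \ge 0$ we have $\liminf q \ge 0$. In each time interval of length one there is a moment with $g = r$, and $\dot{p} \ge -\delta^2p$. Hence $\liminf p \ge (1-\delta^2)r$.

The combination $z = bp - q$ is unaffected by $u$. It obeys $\dot{z} = -\gamma z + (\gamma - \delta^2)bp$, so
\[
\liminf z \ge br(1 - \delta^2/\gamma)(1 - \delta^2) \ge br\left(1 - \tfrac52\delta^2\right).
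\]
On $\Sigma$ we have $(1-b)q = bg - z$ and $p = q + g$. Since $b/(1-b) \le 4$, along times of contact
\[
\limsup q \le 10\delta^2r, \qquad \limsup p \le (1 + 10\delta^2)r.
\]
Off $\Sigma$ both $|p|$ and $|q|$ decay exponentially, so these bounds hold along all times. Therefore the orbit tends to $\bO$ if $r = 0$, and visits $\mathcal{C}$ at arbitrarily large times if $r > 0$.

Thus each unit vector satisfies one of the two alternatives at some time $t \ge 1$. Both alternatives are open conditions in $H$. By compactness finitely many times suffice, with uniform room for error. Solutions of $f$ satisfy the hypothesis of Lemma \ref{le:compare} for this reference system, with $\|d\|/\|y\|$ as small as we please. The result follows by homogeneity.
\end{proof}

\section{Proof of Theorem \ref{th:counter}}
\label{sec:counterProof}

\begin{proof}
It suffices to treat $n = 4$. For larger $n$, append coordinates with $f^L_j = -x_j$ and $f^R_j = 0$, which decouple in rescaled time.

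\myStep{1}{Choose the parameters.}
Let $s_j = \sqrt{3 - j\eta}$ for $j = 0,1,2$. In \eqref{eq:example} take
\[
b = b^*(\delta,\kappa), \qquad \sigma = \tfrac49\kappa\delta^3s_1.
\]
Below, finitely many $o(1)$ terms must be small in comparison with constants determined by $\eta$. This holds whenever $\delta$, $\kappa$ and $\xi$ are below a fixed threshold. Fix such a $\delta$. Then take $\kappa > 0$ so small that Lemma \ref{le:absorb} also applies, with $b_0 = b^*(\delta,0)$, and that
\begin{equation}
7m\kappa\delta^3 \le (1-\theta)\ln 2.
\label{eq:kappa}
\end{equation}
The bounds in Steps 3--5 show, by induction over departures, that $\xi$ stays below the threshold if the initial point is small enough.

\myStep{2}{The truncation is exponentially unstable.}
For $\xi = 0$ the departure $w^*$ recurs after three windows, so its orbit returns to the same ray. Since $U_2(\frac83) = 0$ and $U_1(\frac23) = 3$, Lemma \ref{le:map} gives
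\[
\Delta\ln r = \tfrac49\kappa\delta^3\big(3s_0 - 3s_1 + o(1)\big) > 0
\]
over this cycle. This proves (i).

\myStep{3}{Orbits away from the corner decay.}
Let $J_0 = [\frac23 + \eta,\ \frac83 - \eta]$. For $w \in J_0$ only $k = 1,2$ can occur in Lemma \ref{le:map}. By \eqref{eq:branches},
\[
\tfrac23 + \tfrac{19}{8}\eta - o(1) \le w^+ \le \tfrac83 - \tfrac54\eta + o(1),
\]
so all later departures lie in $J_0$. Also $-o(1) \le U_k(w) \le 3 - 2\eta$. Hence
\[
|U_k(w)|^{3/2} \le s_2U_k(w) + o(1) = s_2(w^+ - w + \Delta t) + o(1),
\]
and therefore
\[
\Delta\ln r \le \tfrac49\kappa\delta^3\left[s_2(w^+ - w) - \tfrac12(s_1 - s_2)\Delta t\right].
\]
The terms $w^+ - w$ telescope, and the times between departures are bounded. So every small departure point $x$ with $w \in J_0$ satisfies
\begin{equation}
\|\varphi_t(x)\| \le K\re^{-\beta_0t}\|x\| \quad \text{for all } t \ge 0, \qquad \beta_0 = \tfrac29\kappa\delta^3(s_1 - s_2).
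\label{eq:J0}
\end{equation}

\myStep{4}{Orbits near the corner leave it quickly.}
Both limiting branches of $S$ have slope less than $3$ in modulus. So for $w \in J_1$ we have $\frac83 - 7\eta \le S(w,\xi) \le w^*$, and thus $S(w,\xi) \in J_0 \cup J_1$.

Let $w_0,\ldots,w_{j-1} \in J_1$ be consecutive iterates under $S$, starting with amplitude $r_0$. Put $d_i = w^* - w_i$. By \eqref{eq:corner}, $d_1 \ge r_0^m$ and $d_{i+1} \ge 2d_i$. Since $d_{j-1} \le 1$,
\[
j \le 2 + m\log_2(1/r_0).
\]
So the orbit enters $J_0$ after at most this many applications of $S$.

By Lemma \ref{le:map}, each application takes time less than $4$. It increases $\ln r$ by less than $3\kappa\delta^3$, because the contact in the third window has $U \le 3 + o(1)$ and any contact in the second has $U \le 7\eta$. As $\beta_0 < \kappa\delta^3$, each application multiplies $\re^{\beta_0t}r$ by at most $\re^{7\kappa\delta^3}$. By \eqref{eq:kappa} the total factor is at most $Kr_0^{\theta-1}$. Combining this with \eqref{eq:J0}, every small departure point $x$ with $w \in J_0 \cup J_1$ satisfies
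\begin{equation}
\|\varphi_t(x)\| \le K\re^{-\beta_0t}\|x\|^\theta \quad \text{for all } t \ge 0.
\label{eq:J1}
\end{equation}

\myStep{5}{Arbitrary initial points.}
By \eqref{eq:free}, an orbit starting in $\mathcal{C}$ lands within a bounded time, with $|P| \le 13$ and $|Q| \le 11$. It departs with $w = P + \frac92(Q - P) + o(1) \in [-200,400]$. By Lemmas \ref{le:map} and \ref{le:interval} its later departures stay in this interval.

Six departures later, $w$ is within $\eta$ of $[\frac23,\frac83]$. Indeed, a limit of exceptions as $\zeta \to 0$ would contradict Lemma \ref{le:interval}, since the intervals $I_k$ are closed. If $w$ is within $\eta$ of $\frac23$, the next departure lies in $J_1$. Otherwise $w \in J_0 \cup J_1$ already. Hence \eqref{eq:J1} holds, with a larger $K$, for all small $x \in \mathcal{C}$.

Now take any small $x \in H$ and apply Lemma \ref{le:absorb} repeatedly. We get $\|\varphi_t(x)\| \le K\re^{-\beta_1t}\|x\|$, where $\beta_1 = (\ln 2)/T_0$, either forever or until a time at which the orbit lies in $\mathcal{C}$. From that time \eqref{eq:J1} applies. So \eqref{eq:decay} holds in rescaled time with $\beta = \min(\beta_0,\theta\beta_1)$. By \S\ref{sub:growth} this proves (ii).

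\myStep{6}{Persistence on a hypersurface.}
Let $m = 1$, so that $\xi = r$, and keep $\delta$ and $\kappa$ fixed. Consider a $C^4$-close system $\tilde{f}$ with $\tilde{f}^L(\bO) = \bO$. In the variables $(\vartheta,P,Q,r)$ its vector fields are built from $r^{-1}\tilde{f}^L(rz)$ and $\tilde{f}^R(rz)$, where $z = z(\vartheta,P,Q)$. These extend to $r = 0$ and are $C^3$-close to those of $f$. The proofs of Lemmas \ref{le:map} and \ref{le:absorb} therefore apply, with additional errors that vanish with the size of the perturbation.

The functions $W$ and $\hat{S}$ and the right branch of $S$ change little in $C^2$, and the tangency argument for $\hat{S}$ is unchanged. So \eqref{eq:tent} still holds, but now $w^* = w^*(r)$, with $|dw^*/dr|$ as small as we please. Also $S(w^*(r),r) - w^*(r)$ has derivative less than $-1$.

The equation $S(w^*(0),0) = w^*(0)$ involves only the truncation, and its derivative with respect to $b$ is non-zero. It therefore defines a smooth hypersurface, on which Step 2 applies. On this hypersurface $d_i = w^*(r_i) - w_i$ satisfies
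\[
d_{i+1} \ge 2|d_i| + r_i - |w^*(r_{i+1}) - w^*(r_i)| \ge 2|d_i| + \tfrac12r_i.
\]
This adds one to the bound on $j$ in Step 4. The rest of Steps 3--5 is unaltered.
\end{proof}

\section{Discussion}
\label{sec:conc}

For systems with $c_1 < 0$, we now know exactly in which dimensions exponential instability of the truncation forces instability. With $C^2$, analytic, or even affine pieces, it does so if and only if $n \le 3$. In higher dimensions the implication holds under the non-grazing condition of Theorem \ref{th:measure}. The growing orbit of \S\ref{sec:example} escapes that theorem because it touches $\Sigma$ tangentially in the second window, so it is not regular.

Theorem \ref{th:measure} also bears on chaotic examples such as the one in \cite{Si21}. A single regular periodic orbit of $G$ with net radial growth makes the full nonlinear system unstable, even if that orbit is repelling and never seen in simulations.

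We have not determined how large the exceptional set is. By this we mean the set of pairs $(A,c)$ with $\lambda > 0$ that are truncations of stable $C^2$ systems. For $n = 4$ it contains a hypersurface, so it cannot be avoided by generic one-parameter families of boundary equilibria. It is natural to expect that it has measure zero in every dimension, and we leave this open.

\end{document}
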